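\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\Bb}{\overline{\mathbf{B}}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}\ }

\title[Optimal Sobolev exponents]{On the optimal Sobolev exponents of bounded subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

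\begin{document}

\begin{abstract}
Let $M$ be a bounded subanalytic submanifold of $\R^n$ and let $p^*$ be the supremum of the $q$ such that $W^{1,p}(M)\subset L^q(M)$. We prove that $1/p^*$ is piecewise a rational function of $p$ with rational coefficients. We compute it from a Lipschitz stratification of $\overline M$ for every $p\in[1,2]$ and all but finitely many $p>2$, and show that the limiting embedding then holds up to a logarithm. It follows that the isoperimetric function of $M$ is a rational power of the volume up to logarithmic factors, and that the critical exponent of the Neumann heat kernel is rational. An example in $\R^3$ shows that $1/p^*$ need not be piecewise affine in $1/p$. We also determine the optimal H\"older exponent in Morrey's embedding. Nothing is assumed about the singularities.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the exponents in the embedding theorems of Sobolev and Morrey on a bounded subanalytic manifold $M$ whose frontier has arbitrary singularities. That such theorems hold is due to G.~Valette \cite{V1}. He showed that $W^{1,p}(M)$ embeds compactly in $L^{p+\mu}(M)$ for some $\mu>0$, and in a H\"older space for the inner metric when $p$ is large, and he pointed out that $\mu$ is governed by the Lipschitz geometry of the frontier. His exponents come from \L ojasiewicz's inequality and an induction on the dimension. They are not claimed to be optimal, nor are those of the weighted version \cite{V2}. The number needed in the regularity theory of partial differential equations is
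$$p^*:=\sup\{q\ge 1: W^{1,p}(M)\subset L^q(M)\}\in(p,\infty],$$
and the problem is to say what it is.

We prove (Theorem \ref{thm_sobolev}) that $1/p^*$ is given on each of finitely many intervals by a rational function of $p$ with rational coefficients. We also give a geometric formula for it, valid for all $p\in[1,2]$ and all but finitely many $p>2$. For these $p$, the embedding into $L^{p^*}$ fails by at most a power of a logarithm. The case $p=1$ shows that the isoperimetric function of $M$ is $v^\beta$ up to logarithmic factors, with $\beta$ rational (Corollary \ref{cor_iso}). The case $p=2$ gives the critical exponent of the Neumann heat kernel (Corollary \ref{cor_heat}). The best H\"older exponent in Morrey's embedding is piecewise rational as well (Theorem \ref{thm_morrey}). On Lipschitz domains and power cusps one has $1/p^*=1/p-1/\nu$ for $p<\nu$, where $\nu$ plays the role of a dimension. No such number exists in general: Example \ref{exa_web} is a semialgebraic domain of $\R^3$ for which $\frac1{p^*}=\frac1p-\frac{2p-1}{6p-1}$ when $1\le p\le\frac52$.

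The formula uses a Lipschitz stratification $\overline M=X^m\supset\dots\supset X^0$ in the sense of T.~Mostowski \cite{Mo} and A.~Parusi\'nski \cite{P2}. Up to a small correction near the strata lying inside $M$, we set
$$V_s(x)=\prod_{j=1}^m\min\big(d(x,X^{j-1}),s\big),\qquad e_{\theta}(x,s)=\inf_\gamma\Big(\int_\gamma V_s^{-\theta}+sV_s(\gamma(1))^{-\theta}\Big),$$
where $\gamma$ runs over the paths of $M$ starting at $x$. Up to logarithms, the inclusion $W^{1,p}(M)\subset L^q(M)$ amounts to the inequality $e_{1/p}(x,s)\le CV_s(x)^{-1/q}$. The condition is sufficient because stratified Lipschitz flows spread any path into a family of paths of thickness $V_s$. It is necessary because $1/V_s$ only just fails to be integrable, so that $e_\theta$ itself is a test function. Finally, $e_\theta$ can be replaced by a mountain pass value involving a bounded number of auxiliary points (Proposition \ref{pro_centers}). This value is definable in an o-minimal structure, and rationality follows.

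V.~Maz'ya \cite{Ma} characterized Sobolev embeddings on arbitrary domains by isoperimetric and isocapacitary inequalities. These involve all subsets of the domain, and they have been made explicit for particular shapes such as cusps \cite{AF,MP}. The exponents of \cite{HK,KM} are sharp for the class of $s$-John domains, though not for each of its members. In the subanalytic setting, besides \cite{V1,V2}, there are the inequalities of L.~Bos and P.~Milman for functions smooth up to the boundary \cite{BM} and the Poincar\'e inequality of \cite{VV}. To our knowledge, no formula for $p^*$ and no rationality statement was known for general subanalytic domains. Several ideas used below come from elsewhere. Averaging over a pencil of curves is classical (see \cite{Se}). Weighted distances serve as test functions in the study of subhyperbolic domains \cite{BK,Sh}, where the weight is a power of the distance to the boundary. The shortcut argument in Proposition \ref{pro_centers} is adapted from K.~Kurdyka and P.~Orro \cite{KO}.

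Two points are left open. We do not decide whether $W^{1,p}(M)\subset L^{p^*}(M)$. At the finitely many exceptional values of $p$, we only know that $p^*$ lies between its one-sided limits, since it is nondecreasing in $p$.

\subsection{Some notations}
The letter $M$ denotes a bounded subanalytic $\cc^\infty$ submanifold of $\R^n$ of dimension $m\ge1$. We set $X:=\overline M$ and $\delta M:=X\setminus M$, and we assume, after a homothety, that $X$ has diameter at most $1$. Open balls, closed balls and spheres are written $\bou(x,r)$, $\Bb(x,r)$ and $\sph(x,r)$. The euclidean distanc to a set is $d(x,A)$, with $d(x,\emptyset)=1$. For $E\subset M$, we write $|E|:=\hn^m(E)$.

The gradient of $u$ is $\pa u$, and $W^{1,p}(M)$ carries the norm $\|u\|_{L^p(M)}+\|\pa u\|_{L^p(M)}$. Its smooth elements are dense. Paths are rectifiable, and integrals along them are taken with respect to arc length. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constant $C$ may depend on $M$, on the choices made in section \ref{sect_sub} and on the exponent $p$, but not on $q$, points, scales, paths or functions. For $v>0$ small, $L$ always means $\ln\frac1v$.

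\section{Subanalytic sets}\label{sect_sub}

We refer to \cite{Co,V3} for the basic theory. Since real powers will occur, {\bf definable} will mean definable in the o-minimal structure $\R_{an,\exp}$, in which every function of one variable is analytic off a finite set \cite{DM}. For a subfield $K$ of $\R$, let $\R_{an}^K$ be generated by the globally subanalytic sets and the functions $t^r$, $r\in K$. By \cite{Mi}, a positive function on $(0,1)$ definable in $\R_{an}^K$ is asymptotic at $0$ to $ct^r$, with $c>0$ and $r\in K$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] In any o-minimal structure, the members of a definable family have a bounded number of connected components, and lying in the same component is a definable relation.
\item[(F2)] Two points of a component can be joined in it by an arc $\gamma$ such that $\hn^1(\gamma\cap\bou(y,r))\le Cr$ for all $y$ and $r$, where $C$ depends only on the family (Hardt's triviality and the Cauchy--Crofton formula). If $\gamma$ lies in a ball of radius $R$, $Z\neq\emptyset$ is finite and $0<\kappa<1$, it follows that
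$$\int_\gamma d(z,Z)^{-\kappa}\le \frac{C\,\#Z}{1-\kappa}\,R^{1-\kappa}.$$
\item[(F3)] If $A$ is bounded and subanalytic, $\dim A\le k$ and $r\le R$, then $A\cap\bou(y,R)$ is covered by $C(R/r)^k$ balls of radius $r$, and $\hn^k(A\cap \bou(y,r))\le Cr^k$ \cite[Chapter 5]{YC}.
\end{enumerate}

\begin{lem}\label{lem_rational}
Let $G_\theta(v)$ be a positive definable function of $(\theta,v)\in J\times(0,v_0]$, with $J$ an interval. Assume that each $G_\theta$ is monotone and definable in $\R_{an}^{\Q(\theta)}$. Then $G_\theta(v)\asymp v^{r(\theta)}$, with $r(\theta)\in\Q(\theta)$ and constants depending on $\theta$. Moreover, off a finite subset of $J$, these constants are locally uniform and $r$ is given on each remaining interval by an element of $\Q(t)$.
\end{lem}
\begin{proof}
The first assertion follows from \cite{Mi}. The function $r(\theta)=\lim_{v\to0}\ln G_\theta(v)/\ln v$ is definable, and so are the infimum and the supremum of $G_\theta(v)v^{-r(\theta)}$ over $v$. All three are therefore analytic off a finite set. As $\Q(t)$ is countable, on each remaining interval $r$ agrees with one element of $\Q(t)$ at uncountably many points, and hence everywhere.
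\end{proof}

\subsection{Stratifications}
The following is Parusi\'nski's subanalytic version \cite[Theorem 1.4]{P2} of Mostowski's theorem \cite{Mo}, stated in terms of vector fields (see \cite[section 1]{P1}).

\begin{thm}\label{thm_strat}
There are compact subanalytic sets $X=X^m\supset\dots\supset X^0\ne\emptyset$ with the following properties, where $X^{-1}:=\emptyset$. Each $X^k\setminus X^{k-1}$ is empty or a smooth $k$-dimensional manifold, whose components are called strata, and $\delta M$ is a union of strata. There is $C$ such that, if $k\ge1$ and $X^{k-1}\subset W\subset X^k$, every $\Lambda$-Lipschitz vector field on $W$ tangent to the strata extends to a $C\Lambda$-Lipschitz vector field on $X^k$ tangent to the strata.
\end{thm}

We fix such a filtration and set $d_j(x):=d(x,X^{j-1})$. A Lipschitz vector field on $X$ tangent to the strata will be called {\bf stratified}. If it is $\Lambda$-Lipschitz, its flow $\phi^t$ is defined for all $t$ and preserves every stratum, and $\phi^t-id$ is $(e^{\Lambda|t|}-1)$-Lipschitz. In particular, $\phi^t$ changes the distance to any union of strata by a factor at most $e^{\Lambda|t|}$.

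Let $c\in X^k\setminus X^{k-1}$ with $k\ge1$, and let $e\in T_cX^k$ be a unit vector. Extending step by step the field equal to $e$ at $c$ and to $0$ on $X^{k-1}$, we get:
\begin{equation}\label{eq_field}
\mbox{there is a stratified $\frac{C_0}{d_k(c)}$-Lipschitz field $\xi$ with $\xi(c)=e$,}
\end{equation}
where $C_0$ depends only on the stratification.

\subsection{The weight $V_s$}
Let $P_z$ be the orthogonal projection onto $T_zM$. Its Lipschitz constant on the compact set $\{z\in M:d(z,\delta M)\ge t\}$ is subanalytic in $t$, hence at most a power of $1/t$. We can thus fix a $1$-Lipschitz function $\varrho=c_0\,d(\cdot,\delta M)^{K_0}$, with $\varrho\le\frac12 d(\cdot,\delta M)$, such that $z\mapsto P_z$ is $\frac1{\varrho(x)}$-Lipschitz on $M\cap\bou(x,\varrho(x))$ for all $x\in M$. For $1\le j\le m$ and $0\le s\le1$, set
$$\ell_j:=\max(d_j,\varrho),\qquad V_s:=\prod_{j=1}^m\min(\ell_j,s).$$
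The functions $1\ge \ell_1\ge\dots\ge\ell_m$ are subanalytic, $1$-Lipschitz, and positive on $M$.

\begin{lem}\label{lem_int}
Uniformly in $y\in\R^n$, $s\in(0,1]$ and $\kappa\in[0,1)$, we have
$$\int_{M\cap\Bb(y,s)}V_s^{-\kappa}\lesssim(1-\kappa)^{-m}s^{m(1-\kappa)}.$$
\end{lem}
\begin{proof}
Given $s=r_0\ge r_1\ge\dots\ge r_m>0$, let $E$ be the set of points of $M\cap\Bb(y,s)$ at which $\min(\ell_j,s)\le r_j$ for all $j$. Suppose that $E$ is covered by $n_{j-1}$ balls of radius $2r_{j-1}$. If $r_j<s$ then $E$ lies within distance $r_j$ of $X^{j-1}$. So, by (F3), $E$ is covered by $n_j\lesssim n_{j-1}(r_{j-1}/r_j)^{j-1}$ balls of radius $2r_j$. This is trivially true if $r_j=s$. Since $n_0=1$, we get $|E|\lesssim n_mr_m^m\lesssim r_1\cdots r_m$. Letting each $r_j$ range over the numbers $2^{-i}s$, we bound the integral by a multiple of $\big(\sum_{i\ge0}(2^{-i}s)^{1-\kappa}\big)^m$.
\end{proof}

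\subsection{Product charts}
We need the bi-Lipschitz triviality of the stratification with uniform constants.

\begin{lem}\label{lem_chart}
There is $\ep_0\in(0,10^{-3})$ with the following property. Let $k<m$, $c\in X^k$ and $0<R\le d_k(c)$. Set
$$F:=X\cap\big(c+(T_cX^k)^\perp\big)\cap\bou(c,100\ep_0R),\qquad T:=T_cX^k\cap\bou(0,100\ep_0R).$$
There is a $2$-bi-Lipschitz embedding $H:F\times T\to X$, with $H(w,0)=w$, whose image contains $X\cap\bou(c,25\ep_0R)$. The point $H(w,b)$ lies in the stratum of $w$, and $\ell_i(H(w,b))\asymp\ell_i(w)$ for all $i$.
\end{lem}
\begin{proof}
If $k=0$, take the identity. Otherwise, apply (\ref{eq_field}) to an orthonormal basis $e_1,\dots,e_k$ of $T_cX^k$, and let $\Psi_b$ be the composite of the $k$ flows at the times $b\cdot e_i$. For $b\in T$, the maps $\Psi_b^{\pm1}-id$ are $O(\ep_0)$-Lipschitz. Along the trajectories starting in $\bou(c,100\ep_0R)$, the $i$-th field equals $e_i+O(\ep_0)$. Hence $(z,b)\mapsto\Psi_b^{\pm1}(z)-z\mp b$ is $O(\ep_0)$-Lipschitz for $z$ in this ball and $b\in T$. For $\ep_0$ small, $H(w,b):=\Psi_b(w)$ is thus $2$-bi-Lipschitz, and the last sentence of the lemma holds.

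Let $\pi$ be the orthogonal projection onto $T_cX^k$ and let $z\in X\cap\bou(c,25\ep_0R)$. The map $b\mapsto b+\pi(\Psi_b^{-1}(z)-c)$ is a contraction of the ball $|b|\le2|z-c|$. At its fixed point, $\Psi_b^{-1}(z)\in F$.
\end{proof}

Comparing Hausdorff dimensions, we see that
\begin{equation}\label{eq_dim}
\dim(X^i\cap F)\le i-k\qquad(i\ge k).
\end{equation}
In particular $X^k\cap F$ is finite, and its cardinality is bounded by (F1). Let $A$ be a closed union of strata containing $c$, and suppose that $|w-c|$ and $|b|$ are at most $3\ep_0R$. The points of $A$ nearest to $H(w,b)$ then lie in the image of $H$, so that
\begin{equation}\label{eq_dist}
\tfrac12\, d(w,A\cap F)\le d(H(w,b),A)\le 2\,d(w,A\cap F).
\end{equation}

\section{Some local estimates}

\subsection{Spreading a point}
We first show that $V_s(z)$ is the volume over which $z$ can be spread by bi-Lipschitz self-maps of $M$ that move points by less than $s$.

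\begin{pro}\label{pro_flows}
There are a cube $Q$, with normalized Lebesgue measure $da$, and homeomorphisms $\Phi^s_a$ of $M$, for $a\in Q$ and $s\in[0,1]$, depending continuously on $a$, such that:
\begin{enumerate}[(i)]
\item $\Phi_a^0=id$, $\Phi_a^s$ is $2$-bi-Lipschitz, and $|\Phi_a^s(z)-\Phi_a^{s'}(z)|\le\frac14|s-s'|$;
\item $\ell_j\circ\Phi_a^s\asymp\ell_j$ for all $j$;
\item for $s>0$, $z\in M$ and every Borel function $f\ge0$,
$$\int_Qf(\Phi_a^s(z))\,da\lesssim\frac1{V_s(z)}\int_{M\cap\bou(z,s)}f.$$
\end{enumerate}
\end{pro}
\begin{proof}
\step{1} {\it For $x\in M$ and $1\le j\le m$, there are $j$ vector fields on $X$, with Lipschitz constants $\lesssim1/\ell_j(x)$, whose values at $x$ are within $\frac1{20m}$ of an orthonormal family. They are stratified if $d_j(x)>\varrho(x)$. Otherwise, they are tangent to $M$ and supported in $\bou(x,\varrho(x)/2)$.}

In the second case, multiply the fields $z\mapsto P_ze_i$ by a cut-off function, where the $e_i\in T_xM$ are orthonormal. In the first case, fix a small $\ep>0$ and let $k\ge j$ be the first index such that $d_{k+1}(x)\le\ep\, d_k(x)$. It exists because $d_{m+1}(x)=0$, and $d_k(x)\ge\ep^m\ell_j(x)$. A point $c\in X^k$ nearest to $x$ satisfies $|x-c|\le\ep\, d_k(x)$ and $d_k(c)\ge d_k(x)/2$. Apply (\ref{eq_field}) to $j$ orthonormal vectors of $T_cX^k$. The values at $x$ of the resulting fields are within $2C_0\ep$ of these vectors.

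\step{2} {\it Construction of $\Phi_a^s$.} Fix $j$ and a small $c_1>0$. As $\ell_j$ is $1$-Lipschitz, Whitney's covering argument gives balls $\bou(x_\alpha,c_1\ell_j(x_\alpha))$, $x_\alpha\in M$, which cover $M$ and whose doubles split into finitely many families of disjoint balls. Let $\chi_\alpha$ be a cut-off function equal to $1$ on the ball, supported in its double, with Lipschitz constant $\lesssim1/\ell_j(x_\alpha)$. Let $\xi_{\alpha,1},\dots,\xi_{\alpha,j}$ be given by step 1 at $x_\alpha$. For each family and each $i\le j$, set
$$\xi:=\sum_\alpha\chi_\alpha\xi_{\alpha,i},\qquad\xi^s:=\min(\ell_j,s)\,\xi,$$
and say that these fields have {\it level} $j$. They are finite in number, and $|\xi|\le2$. At each point of $M$, some $j$ fields $\xi$ of level $j$ take values within $\frac1{10m}$ of an orthonormal family.

The terms of $\xi^s$ are uniformly Lipschitz and have disjoint supports, so $\xi^s$ is Lipschitz uniformly in $s$. Each term is either stratified, or tangent to $M$ with compact support in $M$ and of size $\lesssim\varrho\le\ell_m$. A trajectory of $\xi^s$ is a trajectory of one of its terms. The flow of $\xi^s$ therefore preserves $M$, and changes each $\ell_i$ by a bounded factor in times at most $1$.

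List all these fields as $\xi_1,\dots,\xi_{N_0}$ by nondecreasing level, and let $\phi_{i,s}^t$ be the flow of $\xi_i^s$. For $a\in Q:=[-\ep,\ep]^{N_0}$, set
$$\Phi_a^s:=\phi_{1,s}^{a_1}\circ\dots\circ\phi_{N_0,s}^{a_{N_0}}.$$
Thus the shortest fields act first. As $|\xi^s-\xi^{s'}|\le2|s-s'|$, Gronwall's lemma gives $(i)$ for $\ep$ small, and $(ii)$ has been checked.

\step{3} {\it Proof of $(iii)$.} Fix $z$ and $s$, and put $\lambda_j:=\min(\ell_j(z),s)$. We can choose successively an index $i_j$ of level $j$ such that $\xi_{i_j}(z)$ is at distance at least $\frac1{2\sqrt m}$ from the span of $\xi_{i_1}(z),\dots,\xi_{i_{j-1}}(z)$.

Suppose that $a$ and $a'$ differ only in the coordinate $i=i_j$. The flows of index at least $i$ have level at least $j$, so they move $z$ by $O(\ep\lambda_j)$. On this region $\xi_i^s=\lambda_j\xi_i(z)+O(\ep\lambda_j)$. The composite of the other flows differs from the identity by an $O(\ep)$-Lipschitz map. Hence
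$$\Phi_a^s(z)-\Phi^s_{a'}(z)=\lambda_j(a_i-a_i')\big(\xi_i(z)+O(\ep)\big).$$
Now freeze the coordinates other than $i_1,\dots,i_m$. For $\ep$ small, this formula shows that $(\lambda_1a_{i_1},\dots,\lambda_ma_{i_m})\mapsto\Phi_a^s(z)$ is a uniformly bi-Lipschitz embedding of a box of volume $(2\ep)^mV_s(z)$ into $M\cap\bou(z,s)$. The area formula and Fubini's theorem give $(iii)$.
\end{proof}

For $u\in\cc^\infty(M)$, set $A_su(z):=\int_Qu(\Phi_a^s(z))\,da$. This function is continuous on $M\times[0,1]$, and $A_0u=u$. Let $\gamma$ be a path of $M\times[0,1]$ from $(x,s_0)$ to $(y,s_1)$, and let $U$ be the union of the sets $M\cap\bou(z,s)$, for $(z,s)\in\gamma$. Differentiate $u(\Phi_a^s(z))$ along $\gamma$, and use $(i)$, Jensen's inequality and $(iii)$. Provided the integral is finite, this gives
\begin{equation}\label{eq_path}
|A_{s_0}u(x)-A_{s_1}u(y)|\lesssim\|\pa u\|_{L^p(U)}\int_\gamma V_s(z)^{-1/p}.
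\end{equation}

\subsection{The escape cost}

\begin{dfn}\label{dfn_escape}
For $\theta>0$, $x\in M$ and $s\in(0,1]$, the {\bf escape cost} is
$$e_\theta(x,s):=\inf_\gamma\Big(\int_\gamma V_s^{-\theta}+sV_s(y)^{-\theta}\Big),$$
where $\gamma$ runs over the paths of $M$ starting at $x$, and $y$ is the end point of $\gamma$. For $v>0$ small, we set $E_\theta(v):=\sup\{e_\theta(x,s):V_s(x)\ge v\}$.
\end{dfn}

These quantities are nondecreasing in $\theta$, and $e_\theta(x,s)\le sV_s(x)^{-\theta}$. {\it Restricting to paths of length at most $s$ multiplies $e_\theta$ by at most $2$.} Indeed, a longer path can be stopped at the point of its initial arc of length $s$ where $V_s$ is largest.

\begin{lem}\label{lem_upper}
Let $p\ge1$ and $0\le\sigma<1/p$. Assume that $E_{1/p}(v)\lesssim Lv^{-\sigma}$ for $v$ small. Then, for $p\le q<1/\sigma$ and $u\in W^{1,p}(M)$,
\begin{equation}\label{eq_sobolev}
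\|u\|_{L^q(M)}\lesssim\big(\tfrac1q-\sigma\big)^{-m-2}\,\|u\|_{W^{1,p}(M)}.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $u$ is smooth. Take a path of length at most $s$, from $x$ to some point $y$, which realizes $e_{1/p}(x,s)$ up to a constant. Apply (\ref{eq_path}) to the path going from $(x,s)$ to $(y,s)$, then to $(y,s/2)$, and back to $(x,s/2)$. Since $V_{s/2}\asymp V_s$, we get
$$|A_su(x)-A_{s/2}u(x)|\lesssim e_{1/p}(x,s)\,\|\pa u\|_{L^p(M\cap\bou(x,2s))}.$$
Likewise, since $|A_1u(y)|\lesssim V_1(y)^{-1/p}\|u\|_{L^p(M)}$, we have
$$|A_1u(x)|\lesssim e_{1/p}(x,1)\,\|u\|_{W^{1,p}(M)}.$$

Write $\frac1q=\sigma+2\delta$. The assumption gives $e_{1/p}(x,s)\lesssim\delta^{-1}V_s(x)^{-\sigma-\delta}$. Cover $M$ by balls of radius $s$ whose triples have bounded overlap, and apply Lemma \ref{lem_int} on each of them with $\kappa=(\sigma+\delta)q=1-\delta q$. As $q\ge p$, we obtain
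$$\|A_su-A_{s/2}u\|_{L^q(M)}\lesssim\delta^{-1}(\delta q)^{-m/q}s^{m\delta}\|\pa u\|_{L^p(M)}\le\delta^{-m-1}s^{m\delta}\|u\|_{W^{1,p}(M)}.$$
Similarly, $\|A_1u\|_{L^q(M)}\lesssim\delta^{-m-1}\|u\|_{W^{1,p}(M)}$. Summing over $s=2^{-i}$, $i\ge0$, costs one more factor $\delta^{-1}$.
\end{proof}

\begin{lem}\label{lem_test}
Let $p\ge1$. For $v$ small, there is a function $u\geq 0$ such that $\|u\|_{W^{1,p}(M)}\lesssim L^{m/p}$, and $u\gtrsim E_{1/p-1/L}(v)$ on a set of measure $\gtrsim v$.
\end{lem}
\begin{proof}
Let $\theta:=1/p-1/L$, and choose $(x,s)$ such that $V_s(x)\ge v$ and $e_\theta(x,s)\ge E_\theta(v)/2$. By its definition, $f:=e_\theta(\cdot,s)$ is locally Lipschitz, with $|\pa f|\le V_s^{-\theta}$ and $f\le sV_s^{-\theta}$. Set $u(z):=(1-|z-x|/s)_+\,f(z)$. Then $u+|\pa u|\le3V_s^{-\theta}$, and $u$ vanishes outside $\bou(x,s)$. Lemma \ref{lem_int}, with $\kappa=1-p/L$, gives the bound on its norm.

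Pulling paths back by $\Phi_a^s$, we see that $f(\Phi_a^s(x))\gtrsim f(x)$. Hence $u\gtrsim f(x)$ on $\{\Phi_a^s(x):a\in Q\}$. This set has measure $\gtrsim V_s(x)$ by Proposition \ref{pro_flows} $(iii)$.
\end{proof}

\end{document}
\end{document}

\section{Weighted lengths and mountain passes}

An infimum over all paths has no reason to be definable. We now compare $e_\theta$ with a quantity that is.

\subsection{Finitely many centers}
A {\bf gauge} is a function $s$ on $M$ which is either a constant in $(0,1]$ or the distance to a pair of points of $M$. Given a gauge, we write $\lambda_j:=\min(\ell_j,s)$ and $V:=\lambda_1\cdots\lambda_m$. For a finite nonempty set $Z\subset\R^n$, we set
$$\Gamma_\theta(Z,\tau):=\{z\in M:d(z,Z)\le\tau V(z)^\theta\}.$$

\begin{pro}\label{pro_centers}
There are constants $N$ and $C$ such that the following holds for every gauge and every $\theta\in(0,2]$. Let $\gamma$ be a path of $M\cap\{s>0\}$ with $\int_\gamma V^{-\theta}\le\tau$, of length at most $s$ if $s$ is constant. Then the end points of $\gamma$ lie in the same component of $\Gamma_\theta(Z,C\tau)$, for some set $Z$ of at most $N$ points.
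\end{pro}
\begin{proof}
Let $x$ and $y$ be the end points, and put $r:=\tau V^\theta$. As $\int_\gamma1/r\le1$, the length of $\gamma$ is at most $r(z_*)$, where $z_*$ is a point of $\gamma$ at which $r$ is largest. Let $\ep:=\ep_0/16$. We prove the following by decreasing induction on $j\in\{1,\dots,m+1\}$. Here $(\mathbf A_1)$ is the proposition, and for $j\ge2$:

\smallskip\noindent $(\mathbf A_j)$ {\it The conclusion holds for all the paths such that $\int_\gamma1/r\le1$ and $r\le\ep\lambda_{j-1}$ along $\gamma$.}\smallskip

\noindent Since $\lambda_{j-1}$ is $1$-Lipschitz, such a path has length at most $2\ep\lambda$, where $\lambda:=\lambda_{j-1}(x)$. If $j=m+1$, all the $\lambda_i$, and hence $r$, are constant along $\gamma$ up to a bounded factor, so $Z=\{x\}$ works. We now assume $(\mathbf A_{j+1})$ and take $\gamma$ as in $(\mathbf A_j)$.

\step{1} {\it There are a path $\tilde\gamma$ of $M\cap\{s>0\}$ from $x$ to $y$ and a set $Z_0$ of bounded cardinality such that, for some constant $C_1$,}
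\begin{equation}\label{eq_straight}
\int_{\tilde\gamma}\frac1r\le C_1,\qquad d(\cdot,Z_0)\le C_1(\lambda_j+r)\ \mbox{ \it along }\tilde\gamma.
\end{equation}

If $j=1$, we keep $\gamma$ and let $Z_0$ consist of $X^0$, $x$ and the zeros of $s$. If $j\ge2$ and $\ell_j(x)\ge4\ep\lambda$, then $|z-x|\le\lambda_j(z)$ along $\gamma$, so we keep $\gamma$ and take $Z_0=\{x\}$.

Suppose that $j\ge2$ and $\ell_j(x)<4\ep\lambda$, and put $k:=j-1$. Then $\varrho(x)<\lambda$, so $d_k(x)=\ell_k(x)\ge\lambda$. A point $c\in X^k$ nearest to $x$ thus satisfies $d_k(c)\ge R:=\lambda/2$, and $\gamma$ lies in $\bou(c,\ep_0R)$. In the chart of Lemma \ref{lem_chart}, write $\gamma(t)=H(w(t),b(t))$ for $t\in[0,1]$, and $z_*=\gamma(t_*)$. Let $\tilde\gamma$ be the image under $H$ of the three consecutive paths
$$(w(t),b(0))_{t\le t_*},\qquad\{w(t_*)\}\times[b(0),b(1)],\qquad(w(t),b(1))_{t\ge t_*}.$$
All the motion along the stratum is now made where it is cheapest.

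As $\lambda\le s(x)$, we have $s\asymp s(x)$ on the image of $H$, so $r(H(w,b))\asymp r(w)$. Also $|z-x|\le s(z)$ along $\tilde\gamma$. The first and third pieces have $\int1/r\lesssim1$. The second has length $\lesssim|x-y|\le r(z_*)$, and $r\asymp r(z_*)$ on it. This proves the first inequality. Take
$$Z_0:=\{x\}\cup H\big((X^k\cap F)\times\{b(0),b(1)\}\big).$$
On the second piece, $|z-x|\lesssim r(z)$. On the two others, (\ref{eq_dist}) gives $d(z,Z_0)\lesssim d_j(z)\le\ell_j(z)$, and moreover $d(z,Z_0)\le|z-x|\le s(z)$. This proves (\ref{eq_straight}).

\step{2} {\it Shortcuts.} Let $\Gamma:=\Gamma_\theta(Z_0,C_2\tau)$, with $C_2$ large. At the points of $\tilde\gamma$ outside $\Gamma$ we have $C_2r<C_1(\lambda_j+r)$, and hence $C_1r\le\ep\lambda_j$. The set $\Gamma$ is closed in $M$, and by (F1) it has a bounded number of components.

Follow $\tilde\gamma$. Whenever it meets a component of $\Gamma$, jump to the last time at which it lies in that component. Each component is used at most once, so a bounded number of subpaths remain. By continuity, $C_1r\le\ep\lambda_j$ on those which are not constant. Therefore $(\mathbf A_{j+1})$ applies to them, with $C_1\tau$ in place of $\tau$. The union of $Z_0$ and of the sets that it provides is the required set $Z$.
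\end{proof}

For the constant gauge $s$, let $g_\theta(x,s)$ be the infimum of the $\tau>0$ for which there is a set $Z$ of at most $N$ points such that some component of $\Gamma_\theta(Z,\tau)$ contains both $x$ and a point $y$ with $s\le\tau V_s(y)^\theta$. Set
$$G_\theta(v):=\sup\{g_\theta(x,s):V_s(x)\ge v\}.$$
Uniformly in $\theta\in(0,2]$ and $\kappa\in(0,1)$, we have
\begin{equation}\label{eq_sandwich}
g_\theta\lesssim e_\theta,\qquad e_{\kappa\theta}\lesssim(1-\kappa)^{-1}g_\theta^{\,\kappa}.
\end{equation}
The first inequality follows from Proposition \ref{pro_centers}. For the second, join $x$ to $y$ in $\Gamma_\theta(Z,\tau)$ by an arc as in (F2). Along this arc $V_s^{-\kappa\theta}\le\tau^\kappa d(\cdot,Z)^{-\kappa}$, and at its end $sV_s(y)^{-\kappa\theta}\le\tau^\kappa$.

Clearly $s\le g_\theta(x,s)\le sV_s(x)^{-\theta}$. By (F1), $G_\theta(v)$ satisfies the assumptions of Lemma \ref{lem_rational}. We may therefore define $\sigma(\theta)\in[0,\theta]\cap\Q(\theta)$ by
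\begin{equation}\label{eq_sigma}
G_\theta(v)\asymp v^{-\sigma(\theta)}.
\end{equation}

\subsection{The case $p\le 2$}
Passing from $G_\theta$ back to $E_\theta$ requires a small change of $\theta$. This is harmless for all but finitely many $\theta$. The next lemma shows that it is always harmless for $\theta\in[\frac12,1]$. The reason is that a cheap path can then come very close to $\delta M$ only along strata of codimension $1$ or $2$, whose links have dimension at most $1$.

\begin{lem}\label{lem_small_p}
If $\theta_0\in[\frac12,1]$ then $E_{\theta_0}(v)\lesssim E_{\theta_0-1/L}(v)$ for $v$ small.
\end{lem}
\begin{proof}
Let $\theta:=\theta_0-1/L\ge\frac25$, let $V_s(x)\ge v$, and put $\rho:=V_s^{-\theta}$. Take a path $\gamma$ from $x$ to some point $y$ with
$$\int_\gamma\rho+s\rho(y)\le\tau:=2e_\theta(x,s).$$
We have $s\ge v$ and $\tau\le2/v$, whence $V_s(y)\ge v^6$. Call a path {\it $j$-shallow} if $\ell_j\ge v^K$ along it, for some $K$ depending only on $M$ and $\theta_0$. It suffices to find an $m$-shallow path from $x$ to $y$ with $\int\rho\lesssim\tau$, because $V_s^{-\theta_0}\lesssim\rho$ on such a path.

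Since $V_s\le\ell_j^{m-j+1}$, a path on which $\ell_j$ drops from $2\zeta$ to $\zeta$ has $\int\rho\ge\zeta(2\zeta)^{-(m-j+1)\theta}$. Thus $\gamma$ is $j$-shallow whenever $(m-j+1)\theta_0>1$. The remaining cases are $j=m$, and $j=m-1$ if $\theta_0=\frac12$. In these cases, put $k:=j-1$. If $k\ge1$, assume inductively that $\ell_k\ge\eta$ along $\gamma$, where $\eta=v^K$ and $K\ge6$. If $k=0$, take $\eta=v^6$. We shall make $\gamma$ $j$-shallow, keeping its end points and multiplying $\int_\gamma\rho$ by a bounded factor.

The zero set of $\ell_j$ in $X$ is $Y:=X^k\cap\delta M$, and $\ell_j\le d(\cdot,Y)$. By \L ojasiewicz's inequality, it is enough to keep the path at a distance from $Y$ at least a power of $v$.

\step{1} {\it Choice of a radius.} Let $Y_\eta:=\{c\in Y:d_k(c)\ge\eta/2\}$. For $c\in Y_\eta$, let $F$ be as in Lemma \ref{lem_chart}, with $R=\eta/2$. Say that $\zeta>0$ is {\it adapted} to $c$ if the following conditions hold for every point $w_0$ of the finite set $Y\cap F$, where $S:=\sph(w_0,\zeta)$.
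\begin{enumerate}[(a)]
\item $\Bb(w_0,2\zeta)$ lies in $\bou(c,100\ep_0R)$ and meets $X^k\cap F$ only at $w_0$.
\item For each component $U$ of $M\cap F\cap\Bb(w_0,\zeta)$, the set $U\cap S$ is connected, of dimension at most $m-j$, and $\sup_U\ell_m=\sup_{U\cap S}\ell_m$.
\item If $j=m-1$, then $Z:=\{w_0\}\cup(X^{m-1}\cap F\cap S)$ is finite, and $d(\cdot,Z)\le4\,d(\cdot,X^{m-1}\cap F)$ on $F\cap S$.
\end{enumerate}
Every small $\zeta$ is adapted. For (b), use the local conic structure, (\ref{eq_dim}), and the fact that $w_0\notin M$. The supremum of $\ell_m$ over a component of the link is subanalytic in $\zeta$, positive, and tends to $0$ with $\zeta$, so it is increasing for $\zeta$ small. For (c), note that by (\ref{eq_dim}) the germ of $X^{m-1}\cap F$ at $w_0$ is a finite union of $\cc^1$ half-branches.

The supremum $\zeta_0(c,\eta)$ of the $\zeta\le1$ below which all radii are adapted is thus positive, and it is subanalytic. The function
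$$\eta\mapsto\inf_{c'\in Y_\eta}\ \sup\{\zeta_0(c,\eta):c\in Y_\eta,\ |c-c'|<\ep_0\eta/10\}$$
is subanalytic, and positive because $Y_\eta$ is compact. It therefore exceeds $\zeta:=\eta^{K'}$ for $\eta$ small, if $K'\ge6$ is large enough. We fix this $\zeta$.

\step{2} {\it Surgery.} The end points of $\gamma$ satisfy $d(\cdot,Y)>8\zeta$. Consider the finitely many maximal subpaths of $\gamma$ in $\{d(\cdot,Y)\le8\zeta\}$ which meet $\{d(\cdot,Y)\le\zeta/8\}$. On such a subpath $V_s\le8\zeta$, so its length is $\lesssim\tau\zeta^{2/5}=o(\eta)$. Also $\varrho<\eta$ on it, so $d_k\ge\eta$. It therefore lies in $\bou(c,\ep_0R)$, for some $c\in Y_\eta$ to which $\zeta$ is adapted. Write it as $H(w(t),b(t))$. By Lemma \ref{lem_chart}, its cost $\int\rho$ is comparable to $\int\rho(w)(|w'|+|b'|)\,dt$. By (\ref{eq_dist}), $d(w(t),Y\cap F)\ge4\zeta$ at its end points.

Take each maximal piece on which $w(t)$ stays in a ball $\Bb(w_0,\zeta)$, $w_0\in Y\cap F$, and which meets $\Bb(w_0,\zeta/2)$. On it, $w(t)$ runs in one component $U$, from a point of $S$ to a point of $S$. Choose $w_*\in U\cap S$ with $\ell_m(w_*)\ge\frac12\sup_U\ell_m$. We replace the piece by three paths. First, $w$ moves to $w_*$ along an arc of $U\cap S$ as in (F2), with $b$ fixed. Then $b$ moves to its final value along a segment. Finally, $w$ moves to its final value along a second arc of $U\cap S$.

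On $U$, the product $\Lambda:=\lambda_1\cdots\lambda_k$ is constant up to a bounded factor, and $\ell_j\le\zeta\le s$. On $U\cap S$ we have $\ell_j\ge\zeta/2$, by (a) and (\ref{eq_dist}). Hence $\rho(w_*)\lesssim\inf_U\rho$, and the cost of the segment is at most a multiple of the cost of the piece.

If $j=m$, the two arcs are constant. If $j=m-1$, then $\theta<\frac12$, and $\ell_m\gtrsim d(\cdot,Z)$ on $U\cap S$ by (c) and (\ref{eq_dist}). By (F2), the arcs then cost
$$\lesssim\Lambda^{-\theta}\zeta^{-\theta}\int_{\rm arcs}d(\cdot,Z)^{-\theta}\lesssim\Lambda^{-\theta}\zeta^{1-2\theta}.$$
The piece costs at least a multiple of this, since it has length $\gtrsim\zeta$ and $\rho\gtrsim\Lambda^{-\theta}\zeta^{-2\theta}$ on it. After all these replacements, (\ref{eq_dist}) shows that $d(\cdot,Y)\ge\zeta/8$ along the path.
\end{proof}

\begin{pro}\label{pro_growth}
There is a finite set $\mathcal F\subset(0,\frac12)$ such that, for $\theta\in(0,1]\setminus\mathcal F$ and $v$ small,
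$$v^{-\sigma(\theta)}\lesssim E_{\theta-1/L}(v)\le E_\theta(v)\lesssim Lv^{-\sigma(\theta)}.$$
\end{pro}
\begin{proof}
If $\theta\ge\frac12$, then (\ref{eq_sandwich}) and Lemma \ref{lem_small_p} give
$$G_\theta(v)\lesssim E_\theta(v)\lesssim E_{\theta-1/L}(v)\lesssim L\,G_\theta(v)^{1-1/(\theta L)}\lesssim L\,G_\theta(v).$$
Let now $\theta<\frac12$ be outside the finite set of Lemma \ref{lem_rational}. Near $\theta$, the function $\sigma$ is Lipschitz and (\ref{eq_sigma}) holds uniformly. As $v^{1/L}=e^{-1}$, we get $G_{\theta\pm1/L}(v)\asymp v^{-\sigma(\theta)}$. By (\ref{eq_sandwich}), $G_{\theta-1/L}\lesssim E_{\theta-1/L}$ and $E_\theta\lesssim L\,G_{\theta+1/L}$.
\end{proof}

\section{Sobolev embeddings and the isoperimetric inequality}

The isocapacitary function of $M$ is
$$\mathrm{cap}_p(v):=\inf\big\{\|u\|_{W^{1,p}(M)}:|\{u\ge1\}|\ge v\big\}.$$

\begin{thm}\label{thm_sobolev}
Let $M$ be a bounded subanalytic manifold. There is a finite subdivision of $[1,\infty)$ such that, on each of its open intervals, $1/p^*$ is a rational function of $p$ with rational coefficients. Moreover, for every $p\in[1,2]$ and all but finitely many $p>2$:
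\begin{enumerate}[(i)]
\item the exponent $p^*$ is given by
$$\frac1{p^*}=\lim_{v\to0}\frac{\ln E_{1/p}(v)}{\ln(1/v)}=\sigma(1/p)\in\Q(p);$$
\item for $p\le q<p^*$, the embedding $W^{1,p}(M)\hookrightarrow L^q(M)$ is compact, with norm $\lesssim(\frac1q-\frac1{p^*})^{-m-2}$;
\item for $v$ small,
$$v^{1/p^*}\big(\ln\tfrac1v\big)^{-m-2}\lesssim\mathrm{cap}_p(v)\lesssim v^{1/p^*}\big(\ln\tfrac1v\big)^{m/p}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $1/p\notin\mathcal F$ and $\sigma:=\sigma(1/p)$. Lemma \ref{lem_test}, applied to a constant multiple of $v$, and Proposition \ref{pro_growth} give $\mathrm{cap}_p(v)\lesssim v^\sigma L^{m/p}$. If $W^{1,p}(M)\subset L^q(M)$, the inclusion is continuous by the closed graph theorem, so $v^{1/q}\lesssim\mathrm{cap}_p(v)$ with a constant depending on $q$. This forces $1/q\ge\sigma$. Hence $\sigma\le1/p^*$, and $1/p^*<1/p$ by \cite[Theorem 6.1]{V1}.

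Lemma \ref{lem_upper} therefore applies and gives (\ref{eq_sobolev}). This proves $(i)$ and the bound in $(ii)$. Compactness follows by interpolation from the case $q=p$, which is in \cite[Theorem 6.1]{V1}. The lower bound in $(iii)$ is Chebyshev's inequality combined with (\ref{eq_sobolev}) for $1/q=\sigma+1/L$. The first sentence of the theorem follows from $(i)$ and Lemma \ref{lem_rational}.
\end{proof}

If $M$ is connected, the compactness of $W^{1,p}(M)\hookrightarrow L^p(M)$ implies the Poincar\'e--Wirtinger inequality. We use it below. Let $\mathrm{Per}(E)$ denote the perimeter of $E$ relative to $M$, and set
$$I_M(v):=\inf\{\mathrm{Per}(E):E\subset M,\ v\le|E|\le|M|/2\}.$$

\begin{cor}\label{cor_iso}
If $M$ is connected and $m\ge2$, there is a rational number $\beta\in[1-\frac1m,1)$ such that, for $v$ small,
$$v^\beta\big(\ln\tfrac1v\big)^{-m-2}\lesssim I_M(v)\lesssim v^\beta\big(\ln\tfrac1v\big)^m.$$
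\end{cor}
\begin{proof}
Let $\beta:=1/p^*$ for $p=1$. It is rational by Theorem \ref{thm_sobolev}, and concentrating functions at a point of $M$ shows that $\beta\ge1-\frac1m$. If $|E|\le|M|/2$, the Poincar\'e--Wirtinger inequality gives $|E|\lesssim\mathrm{Per}(E)$. Applying (\ref{eq_sobolev}) to smooth approximations of the characteristic function of $E$, with $1/q=\beta+1/L$, we get the lower bound.

Conversely, take $u$ with $|\{u\ge1\}|\ge v$ and $\|u\|_{W^{1,1}(M)}\lesssim v^\beta L^m$. For $t\in(\frac12,1)$ and $v$ small, the sets $\{u>t\}$ have measure between $v$ and $|M|/2$. By the coarea formula, one of them has perimeter $\lesssim v^\beta L^m$.
\end{proof}

\begin{cor}\label{cor_heat}
Let $m\ge3$ and let $k_t$ be the Neumann heat kernel of $M$. There is a rational number $\nu\ge m$ such that $t^{\nu'/2}\sup_xk_t(x,x)$ is bounded on $(0,1]$ if $\nu'>\nu$, and unbounded if $\nu'<\nu$.
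\end{cor}
\begin{proof}
For $\nu'>2$, this boundedness is equivalent to $W^{1,2}(M)\subset L^{2\nu'/(\nu'-2)}(M)$, by Varopoulos' theorem \cite[section 2.4]{Da}. It suffices to define $\nu$ by $\frac1\nu=\frac12-\frac1{p^*}$ for $p=2$.
\end{proof}

\begin{exa}\label{exa_web}
Let $M$ be the set of $(x,y,z)\in\R^3$ such that $0<x<1$, $-1<y<2x^2$, and
$$|z|<1\ \mbox{ if }y<0,\qquad|z|<x^3\ \mbox{ if }0\le y\le x^2,\qquad|z|<x^2\ \mbox{ if }y>x^2.$$
This is a cuspidal tube attached to a block by a thin web. We claim that, for all $p\ge1$,
\begin{equation}\label{eq_example}
\frac1{p^*}=\max\Big(0,\ \frac1p-\frac{2p-1}{6p-1},\ \frac1p-\frac27\Big).
\end{equation}
Thus $p^*=22/5$ for $p=2$, whereas a power cusp with the same isoperimetric exponent $4/5$ has $p^*=10/3$.

Put $\theta=1/p$ and $s_t=t^{2-\theta}\in[t^2,t]$. The last two terms of (\ref{eq_example}) are at most $1/q$ exactly when, respectively,
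\begin{equation}\label{eq_conditions}
s_t\,(s_tt^4)^{1/q-\theta}\lesssim1\qquad\mbox{and}\qquad t^2\,(t^7)^{1/q-\theta}\lesssim1\qquad(t\to0).
\end{equation}
Let $\phi\in\cc_0^\infty((0,1))$ be nonzero. The test functions $\phi(\frac{x-t}{s_t})\min(1,\frac{y_+}{x^2})$ and $\phi(\frac{x-t}{t^2})\phi(\frac y{x^2})$ show that both conditions are necessary for the embedding.

Conversely, assume (\ref{eq_conditions}) with $q\ge p$. Then $1/q\ge\theta-\frac13$, so the embedding holds on the block. For $t$ dyadic, cut the part of $M$ where $t<x<2t$, $y>-x^2$ and $|z|<x^2$ into slices of length $\asymp s\in[t^2,t]$ in the variable $x$. Up to a uniformly bi-Lipschitz map, a slice $\Sigma$ consists of two boxes of size $s\times t^2\times t^2$, one of which, $B_0$, lies in the block, joined by a box of size $s\times t^2\times t^3$. Prolong the thin box through the two others, and integrate in $z$ and then in $y$. This shows that the means of $u$ over the three boxes differ by $\lesssim t^2(st^5)^{-\theta}\|\pa u\|_{L^p(\Sigma)}$.

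Together with the rescaled Sobolev--Poincar\'e inequality of the cube, this gives, for each of the boxes $B$,
$$\|u\|_{L^q(B)}\lesssim\|u\|_{L^q(B_0)}+|B|^{1/q}\big(s|B|^{-\theta}+t^2(st^5)^{-\theta}\big)\|\pa u\|_{L^p(\Sigma)}.$$
Take $s=s_t$ for the tube and $s=t^2$ for the web. In each case the two terms in the bracket are comparable, and by (\ref{eq_conditions}) the coefficient of $\|\pa u\|_{L^p(\Sigma)}$ is bounded. Summing the $q$-th powers over all slices proves the embedding.
\end{exa}

\section{Morrey's embedding}

In this section $M$ is connected, and $d_M$ is its inner metric. This metric is bounded, and comparable to a subanalytic function $\tilde d$ \cite{KO}. As in \cite{V1}, $\check\cc^{0,\alpha}(M)$ is the space of the functions that are H\"older continuous with exponent $\alpha$ for $d_M$. For $p>m$, let $\alpha^*(p)$ be the supremum of the $\alpha>0$ such that $W^{1,p}(M)\subset\check\cc^{0,\alpha}(M)$, and $0$ if there is none.

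For $x\ne y$ in $M$ and $\theta<1/m$, take the gauge $s=d(\cdot,\{x,y\})$ and set
$$D_\theta(x,y):=\inf_\gamma\int_\gamma V^{-\theta},$$
where $\gamma$ runs over the paths of $M$ from $x$ to $y$. This is finite, since $V=s^m$ near $x$ and $y$.

\begin{thm}\label{thm_morrey}
There is a finite subdivision of $(m,\infty)$ such that, on each of its open intervals, $\alpha^*$ is a rational function of $p$ with rational coefficients. On these intervals, $\alpha^*(p)$ is the supremum of the $\alpha>0$ such that $D_{1/p}/d_M^\alpha$ is bounded, or $0$ if there is none.
\end{thm}
\begin{proof}
Let $\hat g_\theta(x,y)$ be the infimum of the $\tau$ such that $x$ and $y$ lie in the same component of $\Gamma_\theta(Z,\tau)$, for some set $Z$ of at most $N+2$ points. Then
\begin{equation}\label{eq_sandwich2}
\hat g_\theta\lesssim D_\theta,\qquad D_{\kappa\theta}\lesssim(1-\kappa)^{-1}\hat g_\theta^{\,\kappa}\qquad(0<\kappa<1).
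\end{equation}
The second inequality is proved as in (\ref{eq_sandwich}), and it shows that $\hat g_\theta>0$. For the first, take an injective path from $x$ to $y$ with $\int V^{-\theta}\le\tau$, remove two very short end pieces, and apply Proposition \ref{pro_centers}. Since $m\theta<1$, the removed pieces lie in $\Gamma_\theta(\{x,y\},\tau)$.

By Lemma \ref{lem_rational}, there is a piecewise rational function $a\ge0$ such that
$$\min\big(1,\ \sup\{\hat g_\theta(x,y):0<\tilde d(x,y)\le t\}\big)\asymp t^{a(\theta)}.$$
Let $\theta=1/p$ be a point of continuity of $a$, and let $\alpha>0$. We show that each of the following assertions implies the next, which proves the theorem:
\begin{enumerate}
\item $\alpha<a(\theta)$;
\item $D_\theta(x,y)\lesssim d_M(x,y)^\alpha$ for all $x\neq y$;
\item $W^{1,p}(M)\subset\check\cc^{0,\alpha}(M)$;
\item $\alpha\le a(\theta)$.
\end{enumerate}
Here the constants may depend on $\alpha$.

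Assume (1), and choose $\theta'>\theta$ with $a(\theta')\theta/\theta'>\alpha$. Applying (\ref{eq_sandwich2}) with $\theta'$ and $\kappa=\theta/\theta'$, we get (2) for $d_M(x,y)\le t_0$, where $t_0>0$ is small. For the other pairs we need $D_\theta$ to be bounded. By (F2), any $x$ and $y$ are joined by a chain $x=x_0,\dots,x_l=y$, with $l$ bounded, consecutive points at inner distance at most $t_0$, and each $x_i$ with $0<i<l$ distinct from $x$ and $y$. The gauge of $\{x,y\}$ is at least the minimum of the gauges of the pairs $\{x_i,x_{i+1}\}$, but not of each of them, so we argue through functions instead. By (\ref{eq_path}), applied to the paths $t\mapsto(\gamma(t),s(\gamma(t)))$, we have for every smooth $u$ and every $p_1>m$:
\begin{equation}\label{eq_holder}
|u(x)-u(y)|\lesssim D_{1/p_1}(x,y)\,\|\pa u\|_{L^{p_1}(M)}.
\end{equation}
Conversely, let $\theta_2<1/p_1$ and $x\neq y$. Let $f(z)$ be the infimum of $\int_\gamma V^{-\theta_2}$ over the paths from $x$ to $z$, truncated at its value at $y$. The function $f$ is bounded, continuous, and locally Lipschitz off $\{x,y\}$, with $|\pa f|\le V^{-\theta_2}$. Apply Lemma \ref{lem_int} on each set $\{2^{-i-1}<s\le2^{-i}\}$, which is covered by two balls of radius $2^{-i}$. As $p_1\theta_2<1$, this gives
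\begin{equation}\label{eq_test2}
f\in W^{1,p_1}(M),\qquad \|\pa f\|_{L^{p_1}(M)}\lesssim1,\qquad f(y)-f(x)=D_{\theta_2}(x,y),
\end{equation}
with a constant independent of $x$ and $y$. Now choose $p_1$ with $\theta<1/p_1<\theta'$. By (\ref{eq_sandwich2}), $D_{1/p_1}$ is bounded on the pairs at inner distance at most $t_0$. By (\ref{eq_holder}), the chains above and density, the oscillation of any $u\in W^{1,p_1}(M)$ is then $\lesssim\|\pa u\|_{L^{p_1}(M)}$. Applying this to $f$ with $\theta_2=\theta$, we see that $D_\theta$ is bounded. This proves (2).

Assertion (2) implies (3), by (\ref{eq_holder}) with $p_1=p$ and the density of smooth functions.

Finally, assume (3). By the closed graph theorem and the Poincar\'e--Wirtinger inequality, $|u(x)-u(y)|\lesssim d_M(x,y)^\alpha\|\pa u\|_{L^p(M)}$ for continuous $u\in W^{1,p}(M)$. Apply this to the function $f$ of (\ref{eq_test2}), with $p_1=p$ and any $\theta_2<\theta$. We get $\hat g_{\theta_2}\lesssim D_{\theta_2}\lesssim d_M^\alpha$, so that $a(\theta_2)\ge\alpha$. Letting $\theta_2$ tend to $\theta$ gives (4).
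\end{proof}

\begin{thebibliography}{MP}
\bibitem[AF]{AF} R. Adams and J. Fournier, Sobolev spaces, 2nd ed., Academic Press, 2003.
\bibitem[BM]{BM} L. Bos and P. Milman, Sobolev--Gagliardo--Nirenberg and Markov type inequalities on subanalytic domains, Geom. Funct. Anal. 5 (1995), 853--923.
\bibitem[BK]{BK} S. Buckley and P. Koskela, Criteria for imbeddings of Sobolev--Poincar\'e type, Internat. Math. Res. Notices (1996), no. 18, 881--901.
\bibitem[Co]{Co} M. Coste, An introduction to o-minimal geometry, Dip. Mat. Univ. Pisa, 2000.
\bibitem[Da]{Da} E. B. Davies, Heat kernels and spectral theory, Cambridge University Press, 1989.
\bibitem[DM]{DM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.
\bibitem[HK]{HK} P. Haj\l asz and P. Koskela, Isoperimetric inequalities and imbedding theorems in irregular domains, J. London Math. Soc. 58 (1998), 425--450.
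\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, Sobolev inequalities on sets with irregular boundaries, Z. Anal. Anwendungen 19 (2000), 369--380.
\bibitem[KO]{KO} K. Kurdyka and P. Orro, Distance g\'eod\'esique sur un sous-analytique, Rev. Mat. Univ. Complut. Madrid 10 (1997), 173--182.
\bibitem[Ma]{Ma} V. Maz'ya, Sobolev spaces with applications to elliptic partial differential equations, Springer, 2011.
\bibitem[MP]{MP} V. Maz'ya and S. Poborchi, Differentiable functions on bad domains, World Scientific, 1997.
\bibitem[Mi]{Mi} C. Miller, Expansions of the real field with power functions, Ann. Pure Appl. Logic 68 (1994), 79--94.
\bibitem[Mo]{Mo} T. Mostowski, Lipschitz equisingularity, Dissertationes Math. 243 (1985).
\bibitem[P1]{P1} A. Parusi\'nski, Lipschitz properties of semi-analytic sets, Ann. Inst. Fourier 38 (1988), 189--213.
\bibitem[P2]{P2} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 661--696.
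\bibitem[Se]{Se} S. Semmes, Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities, Selecta Math. 2 (1996), 155--295.
\bibitem[Sh]{Sh} P. Shvartsman, On Sobolev extension domains in $\R^n$, J. Funct. Anal. 258 (2010), 2205--2245.
\bibitem[VV]{VV} A. Valette and G. Valette, Poincar\'e inequality on subanalytic sets, J. Geom. Anal. 31 (2021), 10464--10472.
\bibitem[V1]{V1} G. Valette, On Sobolev spaces of bounded subanalytic manifolds, arXiv:2111.12338.
\bibitem[V2]{V2} G. Valette, Sobolev embedding theorem and subanalytic measures, arXiv:2604.22941.
\bibitem[V3]{V3} G. Valette, On subanalytic geometry, arXiv:2507.23622.
\bibitem[YC]{YC} Y. Yomdin and G. Comte, Tame geometry with application in smooth analysis, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

% Typesetting note: the two "\end{document}" lines that follow the proof of
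% Lemma \ref{lem_test} are spurious and must be deleted before compiling.
% The paper consists of all six sections above and ends here.
\end{document}
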